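# The Exact Phase Transition and MMSE Decay for Gaussian Mixture Signals under Optimal Compressive Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be the largest rank of a component of a Gaussian mixture. Renna, Calderbank, Carin and Rodrigues proved that the number of linear measurements needed for a vanishing minimum mean-squared error (MMSE) at low noise is $s$ or $s+1$, for both random and optimal kernels. This paper decides between the two values for every mixture. For optimal kernels the answer is a geometric condition on the supports of the components, and testing it is NP-hard already for $s=2$. Optimal kernels can save a measurement over random ones. We also show that the optimal MMSE always follows a rational power of the noise level, up to a logarithmic factor. We compute this power for every two-class mixture and for almost every zero-mean mixture with classes of equal rank. Finally, sequential design lowers the number of measurements for some mixtures, but not for generic ones.

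## I. Introduction

Low-rank Gaussian mixture models (GMMs) are used in compressive sensing to describe image patches and manifold data, and their optimal decoder is explicit [2], [3]. A basic question is how many measurements this decoder needs when the noise level $\sigma$ is small.

Renna *et al.* [1, Theorems 2, 3 and 6] showed that the MMSE has a floor with fewer than $s$ measurements and tends to zero with more than $s$. They proved this both for random kernels and for kernels that minimize the MMSE under a power constraint. They left the case of exactly $s$ measurements open, and interpreted the common bounds as showing that design does not move the phase transition. They also observed decays of order $\sigma$ and $\sigma^2$ numerically, and raised the possibility that online designs change the transition.

These bounds were extended to side information in [4]. For classification, Reboredo *et al.* [5] analyzed the Bhattacharyya bound and designed kernels that annihilate class subspaces, an idea that we also use. Flåm *et al.* bounded the MMSE of a mixture [6] and optimized the kernel numerically [7]. For memoryless discrete-continuous sources of growing dimension, Wu and Verdú [8] showed that random kernels attain the optimal measurement rate. Sequential designs are studied in [9], [10].

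Our starting point is that the optimal kernel depends on $\sigma$ and may degenerate as $\sigma\to0$. Let the signal be $(z,0)$ or $(0,z)$, with $z$ standard Gaussian. Every fixed single measurement leaves a floor. With the kernel $(1,\varepsilon)$, however, the size of the measurement reveals the class except with probability about $\varepsilon$, while the noise contributes $\sigma^2/\varepsilon^2$. Taking $\varepsilon=\sigma^{2/3}$ makes both errors vanish. Building on this mechanism, we obtain:

- Two-sided bounds on the MMSE that hold for all kernels, and the resulting decay for random kernels (Theorems 1 and 2).
- The exact number of optimally designed measurements for every GMM, and a proof that computing it is hard (Theorems 3 and 4).
- A rational power law for the optimal MMSE of every GMM, with the exponent determined for all two-class mixtures and for generic zero-mean mixtures of equal rank (Theorems 5–7).
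- An answer to the question on online designs (Theorem 8).

Section II sets up the model and Section III treats random kernels. Sections IV and V give the phase transition and the decay for designed kernels. Section VI treats online designs, Section VII gives examples, and Section VIII concludes. The longer proofs are in the appendices.

We write $\lambda_i(\cdot)$ for the $i$-th largest eigenvalue. The symbols $\lesssim$ and $\asymp$ hide positive constants that may depend on the source, on $\ell$ and on fixed auxiliary choices, but not on $\sigma$. For matrices they refer to the semidefinite order. A function $f$ *has exponent* $\alpha$ if
$$\sigma^\alpha\lesssim f(\sigma)\lesssim\sigma^\alpha\log^C(1/\sigma)$$
for some $C$ and all small $\sigma$.

## II. System Model

We observe
$$y=\Phi x+\sigma w,\qquad \Phi\in\mathbb R^{\ell\times n},\quad w\sim\mathcal N(0,I_\ell),\tag{1}$$
where $\ell\le n$ and $w$ is independent of $x$. The source belongs to class $k\in\{1,\dots,K\}$ with probability $p_k>0$. In that case $x=\mu_k+A_kz$, where $z$ is standard Gaussian and $A_k\in\mathbb R^{n\times s_k}$ has full column rank. Put
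$$\Sigma_k=A_kA_k^T,\qquad V_k=\operatorname{Im}A_k,\qquad s=\max_ks_k\ge1.$$
The *support* of class $k$ is $\mathcal S_k=\mu_k+V_k$. The *top supports* are the distinct supports of dimension $s$, and $J$ is their number.

Let $M(\sigma,\Phi)=\mathbb E\|x-\mathbb E[x|y]\|^2$. As in [1], the design problem is
$$M^\star_\ell(\sigma)=\inf\{M(\sigma,\Phi):\operatorname{tr}\Phi\Phi^T\le\ell\}.\tag{2}$$
Let $\ell_{\rm opt}$ be the least $\ell$ for which $M^\star_\ell(\sigma)\to0$ as $\sigma\to0$. Let $\ell_{\rm rand}$ be the least $\ell$ for which $M(\sigma,\Phi)\to0$ for almost every fixed $\Phi$.

Since $M(\sigma,a\Phi)=M(\sigma/a,\Phi)$, any bounded family of kernels can be made feasible without changing an exponent.

## III. Random Kernels

### A. Bounds valid for every kernel

Let $C_k=\Phi\Sigma_k\Phi^T+\sigma^2I$, and let $G_k$ be the MMSE when the class is known to be $k$. For two classes, possibly equal, put
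$$\mu_{km}=\mu_k-\mu_m,\qquad S_{km}=\Sigma_k+\Sigma_m,\qquad C_{km}=C_k+C_m,$$
and define
$$\omega_{km}^2=\frac{\min\{\det C_k,\det C_m\}}{\det C_{km}},\qquad \Delta_{km}^2=\mu_{km}^T\Phi^TC_{km}^{-1}\Phi\mu_{km},\qquad L_{km}=2+\Big|\log\frac{\det C_k}{\det C_m}\Big|,$$
$$E_{km}=\operatorname{tr}\big(S_{km}-S_{km}\Phi^TC_{km}^{-1}\Phi S_{km}\big)+\big\|\mu_{km}-S_{km}\Phi^TC_{km}^{-1}\Phi\mu_{km}\big\|^2 .$$
Here $\omega_{km}$ measures the overlap of the measured classes, $\Delta_{km}$ the separation of their means, and $E_{km}$ the cost of confusing them. Note that $\omega_{kk}=2^{-\ell/2}$, $\Delta_{kk}=0$ and $E_{kk}=2G_k$.

**Theorem 1.** *For every GMM, every $\Phi$ and every $\sigma>0$,*
$$\tfrac12\max_{k,m}\,p_kp_m\,\omega_{km}E_{km}e^{-\Delta_{km}^2/2}\le M(\sigma,\Phi)\le\sum_{k,m}L_{km}^{\ell/2+1}\,\omega_{km}E_{km}e^{-\Delta_{km}^2/(2L_{km})}.$$

*Proof.* See Appendix B. ∎

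### B. Phase transition and decay

Let $r_{km}$ be the dimension of the affine hull of $\mathcal S_k\cup\mathcal S_m$.

**Theorem 2.** *For $\ell\ge s$ and almost every $\Phi$, the function $M(\sigma,\Phi)$ has exponent*
$$\min\Big\{2,\ \min_{k,m:\ r_{km}>\ell}\big(\ell-\min\{s_k,s_m\}\big)\Big\}.$$
*In particular, $\ell_{\rm rand}=s$ if $J=1$, and $\ell_{\rm rand}=s+1$ otherwise.*

*Proof.* Almost surely $\Phi$ has maximal rank on each of the finitely many subspaces involved. We evaluate the terms in Theorem 1 with Lemma 1 of Appendix A. The terms with $k=m$ are $O(\sigma^2)$, and are $\asymp\sigma^2$ when $s_k\ge1$. For $k\ne m$ there are three cases.

- If $r_{km}>\ell$, then $C_{km}\asymp I$. Hence $\Delta_{km}\lesssim1$, $E_{km}\asymp1$ and $\omega_{km}\asymp\sigma^{\ell-\min\{s_k,s_m\}}$.
- If $r_{km}\le\ell$ and $\mu_{km}\notin\operatorname{Im}S_{km}$, then $\Delta_{km}\gtrsim1/\sigma$, and the term is negligible.
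- If $r_{km}\le\ell$ and $\mu_{km}\in\operatorname{Im}S_{km}$, then $\Phi$ is injective on $\operatorname{Im}S_{km}$, and $E_{km}\lesssim\sigma^2$.

For $\ell<s$, Lemma 1(a) gives a floor for every kernel. ∎

## IV. From Random to Designed Kernels

### A. The MMSE phase transition

Choose one class for each top support, and number these classes $1,\dots,J$. Call $\Phi\in\mathbb R^{s\times n}$ *admissible* if $\Phi A_1,\dots,\Phi A_J$ are invertible. Projection along $\ker\Phi$ then maps $\mathcal S_k$ bijectively onto $\mathcal S_m$. In coordinates, this is the affine map
$$T_{km}(z)=(\Phi A_m)^{-1}\Phi(\mu_{km}+A_kz),\qquad T_{mk}=T_{km}^{-1}.$$
Let $\|T\|$ be the norm of the linear part of $T$ plus the norm of its translation.

Call the top supports *separable* if there is a sequence of admissible kernels along which
$$\|T_{km}\|+\|T_{mk}\|\to\infty\qquad\text{for all }1\le k<m\le J.\tag{3}$$
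This property depends only on the affine spaces, because a change of parametrization composes $T_{km}$ with fixed invertible maps.

**Theorem 3.** *For every GMM, $\ell_{\rm opt}=s$ if the top supports are separable, and $\ell_{\rm opt}=s+1$ otherwise.*

*Proof.* See Appendix C. ∎

Thus the priors, the covariances within each support and the classes of lower rank do not affect $\ell_{\rm opt}$. Separability is a first-order sentence over the reals, so it is decidable for algebraic data. It can often be tested directly.

**Corollary 1.**

*(a) If some $\Phi_0\in\mathbb R^{s\times n}$ maps the top supports onto pairwise distinct sets, they are separable.*

*(b) If they are separable, there is a $\Phi_0\in\mathbb R^{s\times n}$ of rank $s$ such that $\Phi_0A_k$ is singular for all but at most one $k\le J$.*

*(c) Two top supports are always separable.*

*(d) Lines through the origin are separable if and only if they are linearly independent.*

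*Proof.* (a) Take admissible kernels tending to $\Phi_0$. If (3) fails for a pair, then along a subsequence $T_{km}$ converges to an invertible map $T$. Then $\Phi_0(\mu_k+A_kz)=\Phi_0(\mu_m+A_mT(z))$ for all $z$, so $\Phi_0\mathcal S_k=\Phi_0\mathcal S_m$.

(b) Left multiplication of $\Phi$ by an invertible matrix does not change $T_{km}$. We may therefore assume that the kernels have orthonormal rows and converge to some $\Phi_0$. If $\Phi_0A_k$ and $\Phi_0A_m$ were both invertible, (3) would fail.

(c) If $V_1\neq V_2$, choose $\Phi_0$ invertible on $V_1$ and zero on a vector of $V_2\setminus V_1$. If $V_1=V_2$, choose it zero on $V_1$ but not on $\mu_{12}$. Then apply (a).

(d) For independent lines, prescribe $\Phi A_k=t^k$ and let $t\to0$. Conversely, suppose $\sum_k\gamma_kA_k=0$ nontrivially. For any admissible $\Phi$, the two largest of the numbers $|\gamma_k\Phi A_k|$ differ by a factor of at most $J$, which contradicts (3). ∎

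By (c) and Theorem 2, design saves a measurement whenever $J=2$. The theorems of [1] remain valid, but the two thresholds need not coincide.

### B. Complexity of the criterion

No efficient rank test can replace (3) unless $\mathrm P=\mathrm{NP}$. Recall that $\exists\mathbb R\supseteq\mathrm{NP}$ is the class of problems reducible to the real solvability of polynomial systems.

**Theorem 4.** *Deciding whether $\ell_{\rm opt}=2$ is $\exists\mathbb R$-hard, and hence NP-hard, for zero-mean mixtures of equiprobable rank-two classes with integer matrices $A_k$.*

*Proof.* See Appendix D. ∎

## V. MMSE Decay with Designed Kernels

### A. A power law for every mixture

Let $F(\sigma,\rho)$ be the infimum, over the kernels in (2), of
$$\sum_{k,m}\omega_{km}E_{km}\,\mathbf 1\{\Delta_{km}\le1/\rho\}.$$

**Theorem 5.** *For every GMM and every $\ell$, the function $M^\star_\ell$ has a rational exponent $\alpha_\ell\in[0,2]$, namely*
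$$\alpha_\ell=\lim_{\rho\to0}\lim_{\sigma\to0}\frac{\log F(\sigma,\rho)}{\log\sigma}.$$
*Moreover, $\alpha_\ell=0$ for $\ell<s$, $\alpha_{s+1}\ge1$, and $\alpha_\ell=2$ for $\ell\ge s+2$. Finally, $\alpha_s>0$ if and only if the top supports are separable.*

*Proof.* The function $F$ is semi-algebraic, and the terms with $k=m$ give $F\gtrsim\sigma^2$. By Lemma 3 there are rationals $\alpha,\gamma$ such that $F\asymp\sigma^\alpha\rho^\gamma$ on a region $\{\rho<\rho_0,\ \sigma<\rho^N\}$.

For a fixed small $\rho$, Theorem 1 gives $M^\star_\ell\gtrsim e^{-1/(2\rho^2)}F\gtrsim\sigma^\alpha$. For $\rho=\log^{-2}(1/\sigma)$, Theorem 1 and Lemma 1(d) give, for some $c>0$,
$$M^\star_\ell\lesssim\log^{\ell/2+1}(1/\sigma)\Big(F(\sigma,\rho)+\sigma^{-4}e^{-c\log^3(1/\sigma)}\Big).$$
So $M^\star_\ell$ has exponent $\alpha$. The remaining claims follow from Lemma 1(a) and Theorems 2 and 3. ∎

Thus the optimal MMSE either has a floor or decays polynomially, and only $\alpha_s$ and $\alpha_{s+1}$ remain to be found. In the cases below they result from a balance between noise amplification and class overlap. For $j\in\{0,1\}$ and $\delta\ge j$,
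$$\min_{\varepsilon>0}\max\{\sigma^2\varepsilon^{-2},\ \sigma^j\varepsilon^{\delta-j}\}=\sigma^{2\delta/(\delta+2-j)},\quad\text{attained at }\varepsilon=\sigma^{(2-j)/(\delta+2-j)}.\tag{4}$$

### B. Two classes

**Theorem 6.** *Let $K=2$, $\ell\ge s$, $s_1\ge s_2$ and $r=\dim(V_1+V_2)$, with arbitrary means. If the supports are disjoint or $\ell\ge r$, then $\alpha_\ell=2$. Otherwise*
$$\alpha_\ell=\min\Big\{2,\ \frac{2(r-s_2)}{r-\ell+2}\Big\}.$$

*Proof.* See Appendix E. ∎

### C. Many classes

Now let $K\ge3$, with zero means and all ranks equal to $s$. Put $j=\ell-s$.

Let $\kappa_\ell$ be the largest integer $\kappa\le\ell$ for which some $\Phi_0\in\mathbb R^{\ell\times n}$ of rank $\ell$ satisfies $\operatorname{rank}(\Phi_0A_k)\le\ell-\kappa$ for all but at most one $k$. Define also
$$\delta_K(\ell)=\begin{cases}\ell/2,&\ell\text{ even},\\[2pt] \dfrac{\ell-1}{2}+\dfrac1{K-1},&\ell\text{ odd}.\end{cases}$$

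**Theorem 7.** *Let $j\in\{0,1\}$ and $\ell<\min\{2s,n\}$. For Lebesgue-almost every $(A_1,\dots,A_K)$, and for every tuple whose subspaces $V_k$ are linearly independent,*
$$\boxed{\ \alpha_\ell=\frac{2\delta}{\delta+2-j},\qquad\delta=\min\{\kappa_\ell,\ \delta_K(\ell)\}.\ }$$
*For these tuples,*
$$\kappa_\ell\ge j+\min\Big\{s,\Big\lfloor\frac{n-\ell}{K-1}\Big\rfloor\Big\},\qquad(K-1)\,\kappa_\ell(\kappa_\ell-j)\le\ell(n-\ell).\tag{5}$$
*In particular, $\delta=\delta_K(\ell)$ when $n\ge Ks$.*

*Proof.* See Appendix F. ∎

All other values $\ell\ge s$ give $\alpha_\ell=2$ by Theorem 2. The theorem also simplifies the phase transition for generic mixtures.

**Corollary 2.** *Let $J\ge3$ and $s<n$. For almost every $(A_1,\dots,A_J)$, with arbitrary means and arbitrary classes of lower rank, $\ell_{\rm opt}=s$ if and only if some $(n-s)$-dimensional subspace meets all but at most one of $V_1,\dots,V_J$ nontrivially. This condition always holds if $J\le n-s+1$, and it fails almost everywhere if $J>s(n-s)+1$.*

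*Proof.* The condition says that $\kappa_s\ge1$. It is necessary by Corollary 1(b). If it holds, Theorems 3 and 7 show that the linear subspaces $V_k$ are separable. The linear parts of the maps $T_{km}$ then satisfy (3), so the supports are separable for any means. The last sentence follows from (5). ∎

## VI. Online Designs

In an online design, each row of $\Phi$ is a measurable function of the earlier measurements, and the constraint in (2) holds for every outcome. Let $\ell_{\rm on}$ be the least $\ell$ for which the infimum of the MMSE over online designs tends to zero.

**Theorem 8.** *For every GMM, $s\le\ell_{\rm on}\le\ell_{\rm opt}$. If $\ell_{\rm on}=s$, the conclusion of Corollary 1(b) holds. Consequently $\ell_{\rm on}=\ell_{\rm opt}$ if $J\le2$, and also for almost every mixture in the sense of Corollary 2. On the other hand, there is a six-class GMM in $\mathbb R^4$ with $\ell_{\rm on}=2$ and $\ell_{\rm opt}=3$.*

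*Proof.* See Appendix G. ∎

## VII. Examples

The table lists the exponents given by Theorems 2, 6 and 7 for zero-mean classes on linearly independent subspaces. Exponent $0$ means a floor. The first two rows are the source simulated in [1, Fig. 2].

| Source | $\ell$ | Random kernel | Optimal kernel |
|---|---|---|---|
| Two planes in $\mathbb R^4$ | 2 | 0 | $1$ |
| Two planes in $\mathbb R^4$ | 3 | 1 | $4/3$ |
| $K\ge2$ lines | 1 | 0 | $2/(2K-1)$ |
| $K\ge3$ planes | 3 | 1 | $2K/(2K-1)$ |
| $K\ge3$ classes of even rank $s$ | $s$ | 0 | $2s/(s+4)$ |

The image experiment of [1] has $n=64$, $s=14$ and $K=20$. By Corollary 2, almost every mixture with these dimensions has $\ell_{\rm opt}=14$, whereas $\ell_{\rm rand}=15$.

The integer $\kappa_\ell$ cannot be replaced by a function of the dimensions, even generically. Consider five planes in $\mathbb R^4$.

- Four of them can be the coordinate planes on which $\det(\Phi A_k)$ equals, up to sign, the four entries of $X$ when $\Phi=[I\ X]$. By the implicit function theorem, $\kappa_2\ge1$ for all nearby tuples.
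- Alternatively, take five complex lines in $\mathbb C^2$ with no four slopes on a circle of the Riemann sphere. The slopes of the vectors in a real plane form a point or a circle, so no plane meets four of these lines. By compactness, $\kappa_2=0$ for all nearby tuples.

## VIII. Conclusion

The one-measurement gap of [1] is resolved for every Gaussian mixture, for both random and optimal kernels. Kernel design can lower the threshold and raise the decay exponent, and online design can lower the threshold for special mixtures. We have not determined the logarithmic factors. For mixtures not covered by Theorems 6 and 7, the exponent is characterized by Theorem 5 but is not given in closed form. By Theorem 4, even deciding whether it is positive is hard.

## Appendix A: Useful Lemmas

**Lemma 1.** *Uniformly over bounded kernels and $\sigma\le1/2$:*

*(a) $G_k\asymp\sigma^2/\lambda_{s_k}(C_k)$ if $1\le s_k\le\ell$, and $G_k\gtrsim1$ if $s_k>\ell$.*

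*(b) $E_{km}\gtrsim1$ if $r_{km}>\ell$.*

*(c) $\Delta_{km}\lesssim1$ if $\mu_{km}\in\operatorname{Im}S_{km}$.*

*(d) $\omega_{km}\le1$, $E_{km}\lesssim\sigma^{-4}$ and $L_{km}\lesssim\log(1/\sigma)$. Also $E_{km}\lesssim1$ if $\mu_{km}=0$ or $C_{km}\gtrsim I$.*

*Proof.* Part (a) follows from
$$G_k=\operatorname{tr}\big(A_k^TA_k(I+\sigma^{-2}A_k^T\Phi^T\Phi A_k)^{-1}\big).$$
The first term of $E_{km}$ is the same Gaussian MMSE, for covariance $S_{km}$ and noise variance $2\sigma^2$. The second is at least $\operatorname{dist}(\mu_{km},\operatorname{Im}S_{km})^2$. This gives (b). If $\mu_{km}=S_{km}^{1/2}v$, then $\Delta_{km}\le\|v\|$, which gives (c). Part (d) follows from the definitions and $\sigma^2I\preceq C_k\lesssim I$. ∎

**Lemma 2.** *As $\sigma\downarrow0$, $M(\sigma,\Phi)$ decreases to the noiseless error $M(0,\Phi)$. Moreover, if estimators from a sequence of experiments converge to $x$ in probability, the MMSEs of these experiments tend to zero.*

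*Proof.* Realize $\sigma w$ as a Brownian motion at time $\sigma^2$. Observing the path at later times adds no information about $x$, so the first claim follows from martingale convergence. For the second, project the estimators onto a ball, apply dominated convergence, and let the radius grow. ∎

We use the following facts from [12, Chapter 2].

- Sets defined by first-order formulas over the reals are semi-algebraic, and finitely many such sets have a common cylindrical decomposition.
- A semi-algebraic function satisfies a nonzero polynomial equation.
- A positive semi-algebraic function of $\rho$ exceeds some power $\rho^N$ near $0$.
- For semi-algebraic $Z$, the set $\overline Z\setminus Z$ has smaller dimension than $Z$, and so has measure zero.

The next lemma is a standard consequence.

**Lemma 3.** *If $F>0$ is semi-algebraic on $(0,1)^2$, there are rationals $\alpha,\gamma$ such that $F\asymp\sigma^\alpha\rho^\gamma$ uniformly on some region $\{\rho<\rho_0,\ \sigma<\rho^N\}$.*

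*Proof.* Write $\sum_iP_i(\sigma,\rho)F^i=0$ with polynomials $P_i$, not all zero. On a region of the stated form, each nonzero $|P_i|$ is comparable to its lowest monomial, ordered first by degree in $\sigma$ and then by degree in $\rho$.

At each point, the two largest terms of the equation are comparable. Hence finitely many semi-algebraic sets cover the region, on each of which $F$ is comparable to one monomial with rational exponents. By cylindrical decomposition, one of these sets contains $\{\rho<\rho_1,\ \sigma<h(\rho)\}$ for a positive semi-algebraic $h$. This contains a region of the stated form. ∎

The quantity in the next lemma is an integrated analogue of the injection distance of subspace coding [14].

**Lemma 4.** *Let $K\ge3$, and let $b_1,\dots,b_K:[0,U]\to\{0,\dots,\ell\}$ be nondecreasing. Put*
$$D_{km}=\max\Big\{\int_0^U\min\{b_k,\ell-b_m\},\ \int_0^U\min\{b_m,\ell-b_k\}\Big\}.$$
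*Then $D_{km}\le\delta_K(\ell)U$ for some $k\ne m$.*

*Proof.* Rescale to $U=1$, and order the functions by increasing integral. The two integrands differ by $b_k-b_m$, so $D_{km}=\int\min\{b_k,\ell-b_m\}$ for $k>m$. Thus $D_{21}\le\int b_2$ and $D_{32}\le\ell-\int b_2$, which settles even $\ell$.

Let $\ell=2h+1$. The sets $\{b_k\ge h+1\}$ are terminal intervals; let $t_k$ be their lengths. If $t_{k+1}\le t_k$ for some $k$, then $\min\{b_{k+1},\ell-b_k\}\le h$ almost everywhere, and we are done.

Otherwise put $u_k=\int(b_k-h-1)^+$ and $v_k=\int(h-b_k)^+$. Split $[0,1]$ into $\{b_k\ge h+1\}$, $\{b_{k+1}\le h\}$ and the remainder. The integrand is at most $\ell-b_k$ on the first set and at most $b_{k+1}$ on the second. On the remainder it equals $h+1+\min\{b_{k+1}-h-1,\,h-b_k\}$. Therefore
$$D_{k+1,k}\le h+t_{k+1}-t_k-u_k-v_{k+1}+\min\{u_{k+1},v_k\}.$$
Bound the minimum by $u_2$ when $k=1$, and by $v_k$ when $k\ge2$. Since $K\ge3$, each of these terms cancels in the sum over $k=1,\dots,K-1$. The sum is thus at most $(K-1)h+1$. ∎

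## Appendix B: Proof of Theorem 1

Let $f_k=a_ke^{-Q_k/2}$ be the density of $y$ in class $k$, where $a_k=\det(2\pi C_k)^{-1/2}$. Put $f=\sum_kp_kf_k$. Let $\hat x_k(y)$ be the conditional mean in class $k$, which is affine in $y$, and put
$$e_{km}=G_k+G_m+\|\hat x_k-\hat x_m\|^2.$$
The MMSE is half the mean squared distance between two independent posterior samples. Hence
$$M=\frac12\sum_{k,m}\int\frac{p_kf_k\,p_mf_m}{f}\,e_{km}\le\frac12\sum_{k,m}\int\min\{f_k,f_m\}\,e_{km}.\tag{6}$$

Fix a pair with $a_k\le a_m$, and drop its subscripts. Completing the square gives
$$Q_k+Q_m=\Delta^2+(y-\nu)^TH^{-1}(y-\nu),\qquad H=(C_k^{-1}+C_m^{-1})^{-1},$$
for some $\nu$. Also $a_k\det(2\pi H)^{1/2}=\omega$. So for $0<\theta\le1$,
$$I(\theta):=a_k\int e^{-\theta(Q_k+Q_m)/2}\,e_{km}=\omega\,\theta^{-\ell/2}e^{-\theta\Delta^2/2}\,\mathbb E\,e_{km}(Y_\theta),\qquad Y_\theta\sim\mathcal N(\nu,H/\theta).$$

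To evaluate the expectation, draw $(x,y)$ and $(x',y')$ independently from classes $k$ and $m$. Given $y-y'=0$, the common value has the law of $Y_1$. Gaussian conditioning of $x-x'$ therefore gives
$$\mathbb E\,e_{km}(Y_1)=\mathbb E\big[\|x-x'\|^2\,\big|\,y-y'=0\big]=E.$$
Since $e_{km}$ is a nonnegative convex quadratic, $\mathbb E\,e_{km}(Y_\theta)\le E/\theta$.

For the upper bound, take $\theta=1/L\le1/2$. Chernoff's inequality gives
$$\min\{f_k,f_m\}\le f_k^{1-\theta}f_m^\theta\le\sqrt e\,a_ke^{-\theta(Q_k+Q_m)/2}.$$
Insert this in (6) and use $\sqrt e/2<1$.

For the lower bound with $k\ne m$, reveal whether the class lies in $\{k,m\}$. Apply the identity in (6) to this pair, keep the cross terms, and use $p_kf_k+p_mf_m\le a_m$. This gives $M\ge p_kp_mI(1)$. For $k=m$, use $M\ge p_kG_k$. ∎

## Appendix C: Proof of Theorem 3

By Lemma 1(a) and Theorem 2, $\ell_{\rm opt}\in\{s,s+1\}$. The noiseless error is unchanged when $\Phi$ is scaled. So by Lemma 2, $\ell_{\rm opt}=s$ if and only if $M(0,\Phi_i)\to0$ for some sequence $\Phi_i\in\mathbb R^{s\times n}$.

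### A. Necessity

Take such a sequence. It is eventually admissible, since a singular $\Phi_iA_k$ forces an error of at least $p_k\lambda_s(\Sigma_k)$. Suppose (3) fails for a pair. Along a subsequence, $T_{km}$ then converges to an invertible map $T$.

Observing $y$ is equivalent to observing $u=(\Phi_iA_m)^{-1}(y-\Phi_i\mu_m)$. In class $m$, the vector $u$ has the standard Gaussian density $g$. In class $k$, its density converges pointwise to a Gaussian density $g'$. Revealing whether the class lies in $\{k,m\}$ and applying Fatou's lemma gives
$$\liminf_iM(0,\Phi_i)\ge\int\frac{p_kg'\,p_mg}{p_kg'+p_mg}\,\big\|\mu_k+A_kT^{-1}(u)-\mu_m-A_mu\big\|^2du.$$
The two affine maps in the norm have different ranges. The integral is therefore positive, a contradiction.

### B. Sufficiency

Take a sequence satisfying (3). After small perturbations, we may assume that each $\Phi_i$ is injective on every support and gives distinct images to distinct supports of equal dimension below $s$. Both properties are generic. For the second, it suffices to be injective on the affine hull of one support and a point of the other outside it, and this hull has dimension at most $s$.

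Two classes with different supports, at least one of them of rank below $s$, now have mutually singular measurement laws.

For two classes with different top supports, the laws are, up to an invertible affine map, $\mathcal N(0,I)$ and its image under $T_{km}$. By (3), every subsequence has a further subsequence on which one of the following occurs:

- a singular value of the linear part tends to $0$ or $\infty$;
- the linear part stays bounded and the translation diverges.

Projecting onto the corresponding direction shows that the total variation distance between the two laws tends to one.

Hence the most probable class has the correct support with probability tending to one. On that event, inverting $\Phi_i$ on the support recovers $x$ exactly. Lemma 2 gives $M(0,\Phi_i)\to0$. ∎

## Appendix D: Proof of Theorem 4

The problem ETR-INV asks whether a system of equations of the forms $\xi_a=1$, $\xi_a+\xi_b=\xi_c$ and $\xi_a\xi_b=1$ has a solution in $[1/2,2]^N$. It is $\exists\mathbb R$-complete [11].

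Add variables $\xi_0$ and $\xi_{N+1},\dots,\xi_{2N}$, so that $\xi\in\mathbb R^d$ with $d=2N+1$. To the three kinds of equation, and to each variable $a\le N$, associate respectively the matrices
$$\begin{pmatrix}\xi_0&0\\0&\xi_a-\xi_0\end{pmatrix},\quad\begin{pmatrix}\xi_0&0\\0&\xi_a+\xi_b-\xi_c\end{pmatrix},\quad\begin{pmatrix}\xi_a&\xi_0\\\xi_0&\xi_b\end{pmatrix},\quad\begin{pmatrix}2\xi_a-\xi_0&\xi_{N+a}\\\xi_{N+a}&2\xi_0-\xi_a\end{pmatrix}.$$
Suppose $\xi\ne0$ makes all of them singular. The last kind forces $\xi_0\neq0$, and $\xi/\xi_0$ then solves the instance. Conversely, a solution extends to a vector $\xi\ge0$ with $\xi_0=1$ at which all the matrices are entrywise nonnegative and of rank one.

Identify signals with $2\times d$ matrices $X$, and put $\Phi_\xi(X)=X\xi$. The mixture has two types of classes.

1. Write each matrix above as $[X_1\xi\ \ X_2\xi]$. Include the plane $\operatorname{span}(g_\nu X_1,g_\nu X_2)$ for two values of $\nu$, where $g_\nu=\left(\begin{smallmatrix}1&1\\2\nu&2\nu+1\end{smallmatrix}\right)$. Each positive integer $\nu$ is used at most once in the construction.
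2. For $\tau=2,\dots,3d^2+2$, include $\operatorname{span}(ua^T,ub^T)$, where $u=(1,-\tau)^T$, $a_i=\tau^{3i}$ and $b_i=\tau^{3di}$ for $0\le i<d$.

The construction has polynomial size. Note that $g_\nu$ maps the nonnegative quadrant to the cone of slopes $[2\nu,2\nu+1]$. Each matrix, taken alone, is nonnegative and of rank one at some $\xi$, so its two planes are distinct. The planes of type 2 are also distinct from each other.

Suppose the instance is solvable. Then $\Phi_\xi$ maps each plane of type 1 to a line with slope in $[2\nu,2\nu+1]$, and each plane of type 2 to the line of slope $-\tau$. These lines are distinct, so $\ell_{\rm opt}=2$ by Corollary 1(a).

Conversely, suppose $\ell_{\rm opt}=2$, and take $\Phi_0$ from Corollary 1(b). Write $\Phi_0(uv^T)=(u_1P+u_2Q)v$. Let $m_{ii'}(\tau)$ be the determinant of columns $i,i'$ of $P-\tau Q$, a polynomial of degree at most two. On the planes of type 2, the determinant of $\Phi_0$ is
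$$\sum_{i,i'}m_{ii'}(\tau)\,\tau^{3(i+di')}.$$
This polynomial has degree below $3d^2$ and at least $3d^2$ roots, so it vanishes identically. Its summands involve disjoint sets of powers, so every $m_{ii'}$ vanishes.

Thus $P$, $Q$ and $P-Q$ have rank at most one, while $[P\ Q]$ has rank two. It follows that $P=p\xi^T$ and $Q=q\xi^T$, with $p,q$ independent and $\xi\ne0$. Hence $\Phi_0=[p\ q]\,\Phi_\xi$.

For each matrix in the list, $\Phi_0$ is singular on at least one of its two planes. So all the matrices are singular at $\xi$, and the instance is solvable. ∎

## Appendix E: Proof of Theorem 6

Suppose first that the supports are disjoint. Choose $\psi\perp V_1+V_2$ with $\psi^T\mu_{12}=1$, and choose $\Psi$ injective on $V_1$ and on $V_2$. For $0<\eta<1$, let $\Phi=e_1\psi^T+\sigma^\eta\Psi$. Then $G_k\lesssim\sigma^{2-2\eta}$ and $\Delta_{12}\gtrsim\sigma^{-\eta}$. Theorem 1 gives $\alpha_\ell\ge2-2\eta$, and so $\alpha_\ell=2$.

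Now suppose the supports meet, so that $r_{12}=r$ and $\Delta_{12}\lesssim1$. Put $j=\ell-s_2$ and $\delta=r-s_2$. If $\ell\ge r$ or $j\ge2$, Theorem 2 gives $\alpha_\ell=2$, as claimed. Assume therefore that $\ell<r$ and $j\le1$. Note that $\delta-j=r-\ell$.

*Lower bound on the MMSE.* For a feasible kernel, let $\varepsilon^2=\min_k\lambda_{s_k}(C_k)$. By Lemma 1(a), $M\gtrsim\sigma^2/\varepsilon^2$.

For each $k$, we have $S_{12}\lesssim\Sigma_k+W_kW_k^T$ for a fixed matrix $W_k$ with $r-s_k$ columns. The matrix $C_k^{-1}$ has $\ell-s_k$ eigenvalues equal to $\sigma^{-2}$, and its others are at most $\varepsilon^{-2}$. Hence
$$\frac{\det C_{12}}{\det C_k}\lesssim\det\big(I+W_k^T\Phi^TC_k^{-1}\Phi W_k\big)\lesssim\sigma^{-2(\ell-s_k)}\varepsilon^{-2(r-\ell)}.$$
Thus $\omega_{12}\gtrsim\sigma^j\varepsilon^{\delta-j}$. Since $E_{12}\gtrsim1$, Theorem 1 and (4) give the bound.

*Upper bound on the MMSE.* Choose $N\subset V_2$ of dimension $r-\ell$ with $N\cap V_1=\{0\}$. Choose $\Phi_0$ whose null space within $V_1+V_2$ is $N$. Let $\Psi$ vanish on a complement of $N$ in $V_2$ and map $N$ injectively into a complement of $\Phi_0V_2$.

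Take $\Phi=\Phi_0+\varepsilon\Psi$, with $\varepsilon$ as in (4). Then
$$C_{12}\asymp I,\qquad \det C_2\asymp\sigma^{2j}\varepsilon^{2(r-\ell)},\qquad G_k\lesssim\sigma^2/\varepsilon^2.$$
Theorem 1 and (4) complete the proof. ∎

## Appendix F: Proof of Theorem 7

### A. Converse

We use only that $\dim(V_k+V_m)>\ell$ for $k\ne m$, which gives $E_{km}\gtrsim1$.

Every feasible kernel can be written as $B\Phi'$, where $\Phi'$ has orthonormal rows and $\|B\|\le\sqrt\ell$. Its output can be simulated from that of $\Phi'$ at noise level $\sigma/\sqrt\ell$. We may therefore assume that $\Phi$ has orthonormal rows.

Fix a constant $\Lambda$ that bounds the eigenvalues of all $C_k$. Put
$$\varepsilon^2=\min_k\lambda_s(C_k)/\Lambda,\qquad U=\log(1/\varepsilon),\qquad U'=\log(\sqrt\Lambda/\sigma).$$
By Lemma 1(a), $M\gtrsim\sigma^2/\varepsilon^2$.

Let $b_k(u)$ be the number of eigenvalues of $C_k$ above $\Lambda e^{-2u}$. Then
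$$\tfrac12\log\det(C_k/\Lambda)=-\int_0^\infty(\ell-b_k)\,du.$$
By the min-max principle, $C_{km}/2$ has at most $\min\{\ell,b_k+b_m\}$ eigenvalues above the same level. Therefore
$$\frac12\log\frac{\det C_{km}}{\det C_m}\le\frac\ell2\log2+\int_0^\infty\min\{b_k,\ell-b_m\}\,du.$$
On $(U,U')$ all the $b_k$ equal $s$, and the integrand equals $j$. Beyond $U'$ it vanishes. With $D_{km}$ as in Lemma 4, we obtain
$$\omega_{km}\gtrsim(\sigma/\varepsilon)^je^{-D_{km}}.\tag{7}$$

Lemma 4 provides a pair with $D_{km}\le\delta_K(\ell)U$. There is also a pair with $D_{km}\le\kappa_\ell U+O(1)$. This is trivial if $\kappa_\ell=\ell$. Otherwise, by maximality of $\kappa_\ell$, every kernel with orthonormal rows has $\operatorname{rank}(\Phi A_k)\ge\ell-\kappa_\ell$ for at least two classes. By compactness, for two classes the $(\ell-\kappa_\ell)$-th singular value exceeds a positive constant independent of $\Phi$. These two classes satisfy $\ell-b_k(u)\le\kappa_\ell$ for all $u$ beyond a fixed constant, which gives the claim.

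By (7), some pair therefore has $\omega_{km}\gtrsim\sigma^j\varepsilon^{\delta-j}$. Theorem 1 and (4) give $M\gtrsim\sigma^{2\delta/(\delta+2-j)}$.

### B. A regular degenerate kernel

We use the parametric transversality theorem [13, Chapter 2, §3]: if a smooth family of maps is jointly a submersion, then almost every member is transverse to a given submanifold.

The map $(\Phi,A)\mapsto(\Phi A_k)_{k\ge2}$ is a submersion wherever $\Phi$ has rank $\ell$. So for almost every $A$, the map $\Phi\mapsto(\Phi A_k)_{k\ge2}$ on such kernels is transverse to every product of fixed-rank manifolds. The same holds with any other class omitted. For independent subspaces the map is linear and onto, so transversality is automatic.

The $\ell\times s$ matrices of rank $\ell-\kappa$ have codimension $\kappa(\kappa-j)$. A nonempty preimage is invariant under $GL_\ell$, and so has dimension at least $\ell^2$. This proves the second inequality in (5). For the first, let $\Phi_0$ annihilate a subspace of dimension $\min\{s,\lfloor(n-\ell)/(K-1)\rfloor\}$ in each $V_k$ with $k\ge2$.

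If $\delta=0$, nothing more is needed. Otherwise let $q=\lceil\delta\rceil$, so that $j\le q\le\min\{s,\kappa_\ell\}$. After renumbering, some $\Phi_0$ of rank $\ell$ has $\operatorname{rank}B_k\le\ell-q$ for $k\ge2$, where $B_k=\Phi_0A_k$. Call such a $\Phi_0$ *regular* if
$$\operatorname{rank}B_1=s,\qquad\operatorname{rank}B_k=\ell-q\quad(k\ge2),$$
$$\operatorname{rank}[B_k\ B_m]=\min\{\ell,\operatorname{rank}B_k+\operatorname{rank}B_m\}\quad(k\ne m).$$

Let $Z$ be the set of tuples $A$ that admit such a $\Phi_0$, and let $Z^\circ$ be the set of those that admit a regular one. A generic small perturbation of $B_1$, and of the factors in a rank factorization of each other $B_k$, gives the displayed ranks. Since $\Phi_0$ is onto, this perturbation lifts to a small perturbation of $A$.

Hence $Z\subset\overline{Z^\circ}$. As $Z^\circ$ is semi-algebraic, $Z\setminus Z^\circ$ has measure zero, and we may take $\Phi_0$ regular. For independent subspaces, the matrices $B_k$ can be prescribed directly.

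### C. Achievability

For $k\ge2$, block elimination near $\Phi_0$ gives
$$\Phi A_k=P_k(\Phi)\begin{pmatrix}I_{\ell-q}&0\\0&X_k(\Phi)\end{pmatrix}Q_k(\Phi).$$
Here $P_k$ and $Q_k$ are smooth and invertible, and the Schur complement $X_k\in\mathbb R^{q\times(q-j)}$ vanishes at $\Phi_0$. Transversality says precisely that $\Phi\mapsto(X_k)_{k\ge2}$ is a submersion at $\Phi_0$. We can therefore prescribe any small values of the $X_k$, with $\Phi\to\Phi_0$ as these values tend to zero.

Take $\varepsilon$ as in (4), and prescribe $X_k=R_kY_k$. Here $R_k$ is fixed and has full column rank, and $Y_k$ is diagonal with entries at least $\varepsilon$ that tend to zero. For $k\ge2$,
$$\Phi\Sigma_k\Phi^T\asymp W_kW_k^T,\qquad W_k=P_k(\Phi)\operatorname{diag}(I,R_kY_k).$$
Since $\varepsilon\ge\sigma$, it follows that
$$G_k\lesssim\sigma^2/\varepsilon^2,\qquad\det C_k\asymp\sigma^{2j}(\det Y_k)^2.$$
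Also $G_1\lesssim\sigma^2$. By regularity, $C_{1m}\asymp I$ for $m\ge2$.

*Integer $\delta$.* Here $q=\delta\le\ell/2$, so regularity gives $C_{km}\asymp I$ for all $k\ne m$. With $Y_k=\varepsilon I$, we get $\omega_{km}\lesssim\sigma^j\varepsilon^{\delta-j}$.

*Noninteger $\delta$.* Here $\ell=2h+1$, $q=h+1$ and $\delta=h+1/(K-1)$. Also $h\ge j$. Put $\tau_k=(k-1)/(K-1)$, and take
$$Y_k=\operatorname{diag}(\varepsilon^{\tau_k},\varepsilon,\dots,\varepsilon).$$
For distinct $k,m\ge2$, the space $\operatorname{Im}B_k+\operatorname{Im}B_m$ is a hyperplane. The last $q$ columns of $P_k(\Phi_0)$ span a complement of $\operatorname{Im}B_k$. We can thus choose the first column of $R_k$ so that the corresponding combination of these columns avoids all the hyperplanes involving $k$.

For $2\le k<m$, the first $h+1$ columns of $W_k$ and the first $h$ columns of $W_m$ then have determinant of order $\varepsilon^{\tau_k}$. So $\det C_{km}\gtrsim\varepsilon^{2\tau_k}$, and this also holds for $k=1$. Hence for all $k<m$,
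$$\omega_{km}\lesssim\sigma^j\varepsilon^{h-j+\tau_m-\tau_k}\le\sigma^j\varepsilon^{\delta-j}.$$

In both cases $E_{km}\lesssim1$, so Theorem 1 and (4) give the matching upper bound. ∎

## Appendix G: Proof of Theorem 8

### A. Lower bounds

Offline designs are online designs, so $\ell_{\rm on}\le\ell_{\rm opt}$.

For lower bounds, reveal the noise and condition on it. This leaves a deterministic noiseless design. By Gram–Schmidt, replacing any redundant row with a new direction, we may assume that its matrix $\Phi(y)$ has orthonormal rows for every $y$.

Successive Gaussian conditioning shows that the law of $x$, given the class and $y$, is the same as for the fixed kernel $\Phi(y)$. If $\ell<s$, the error is therefore at least $p_k\lambda_s(\Sigma_k)$ for a class $k$ of rank $s$.

Let $\ell=s$, and suppose the conclusion of Corollary 1(b) fails. By compactness there is a $\gamma>0$ such that, for every $y$, at least two of the matrices $\Phi(y)A_k$, $k\le J$, have smallest singular value at least $\gamma$. Let $\mathcal Y_k$ be the set of $y$ in the unit ball for which class $k$ has this property. Some intersection $\mathcal Y_k\cap\mathcal Y_m$ has volume at least $v$, where $v$ is $J^{-2}$ times the volume of the ball.

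By the chain rule, on $\mathcal Y_k$ the density of $y$ in class $k$ is the Gaussian density for the fixed kernel $\Phi(y)$. It is therefore at least a constant $c_0>0$ that does not depend on the design. On this set the signal is a function $x_k(y)\in\mathcal S_k$.

The part of $\mathcal Y_k$ where $\operatorname{dist}(x_k(y),\mathcal S_m)<\eta$ has volume at most
$$c_0^{-1}\,\mathbb P\big[\operatorname{dist}(x,\mathcal S_m)<\eta\ \big|\ \text{class }k\big].$$
This is below $v/2$ for a small $\eta$ independent of the design. On the rest of $\mathcal Y_k\cap\mathcal Y_m$, we have $\|x_k(y)-x_m(y)\|\ge\eta$. Every estimator thus has error at least $\min\{p_k,p_m\}\,c_0v\eta^2/4$, and $\ell_{\rm on}>s$.

The equalities $\ell_{\rm on}=\ell_{\rm opt}$ now follow from Corollaries 1(c) and 2.

### B. A strict separation

Take the six planes
$$\{x\in\mathbb R^4:\ x_4=a,\ x_a=b\},\qquad a\in\{1,2,3\},\quad b\in\{0,1\}.$$
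The null space of any admissible kernel contains a unit vector $v$ with $v_4=0$, and $|v_a|\ge1/\sqrt3$ for some $a$. The projection between the two planes with this index $a$ is translation by $\pm v/v_a$, which is bounded. So (3) fails and $\ell_{\rm opt}=3$.

For the online design, put $t=\sqrt\sigma$. We omit a constant scaling of the rows.

1. Measure $x_4+t(x_1+x_2+x_3)$. Rounding to the nearest value in $\{1,2,3\}$ identifies $a$ with probability tending to one. The remainder, divided by $t$, converges in probability to $x_1+x_2+x_3$.
2. Choose $a'\in\{1,2,3\}\setminus\{a\}$ and measure $x_a+tx_{a'}$. In the same way, this yields $b$ and $x_{a'}$.

These quantities determine $x$, so Lemma 2 gives $\ell_{\rm on}=2$. ∎
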